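\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\card}{\mathrm{card}}

\begin{document}

\title[A counting proof of o-minimal Szemer\'edi--Trotter]
{A counting proof of the o-minimal Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the o-minimal Szemer\'edi--Trotter theorem of Basu
and Raz, and of Chernikov, Galvin and Starchenko. Crossing numbers and cuttings
are replaced by a double counting argument which uses only the vertical order
of the curves. The proof is valid in every o-minimal structure, whether or not
it expands a real closed field.
\end{abstract}

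\maketitle

\section{Introduction}

In 1983 Szemer\'edi and Trotter determined, up to a constant factor, how many
incidences can occur between given numbers of points and lines in the real
plane.

\begin{theorem}\cite{ST}\label{thm:ST}
The number of incidences between $m$ points and $n$ lines in $\mathbb{R}^2$ is
$O(m^{2/3}n^{2/3}+m+n)$.
\end{theorem}

The same bound holds for curves with two degrees of freedom \cite{PS}, and for
semi-algebraic relations on $\mathbb{R}^2\times\mathbb{R}^2$ of bounded
complexity, once a fixed complete bipartite graph is excluded \cite{FPSSZ}.

Basu \cite{Basu} showed that in many combinatorial results semi-algebraic sets
of bounded complexity can be replaced by the members of a definable family in an
o-minimal structure. (See \cite{Dries} for background on such structures.) For
Theorem~\ref{thm:ST} this step was taken by Basu and Raz \cite{BR} and,
independently, by Chernikov, Galvin and Starchenko \cite{CGS}. Each of these
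papers first rebuilds a substantial tool of discrete geometry in the definable
setting. The purpose of this note is to show that an elementary count can take
the place of both tools.

\subsection{Main result}
Throughout, ``definable'' refers to a fixed o-minimal structure on a dense
linear order $\R$ without endpoints, with parameters allowed. When $\R$ is a
real closed field, the following statement is the main theorem of \cite{BR}.

\begin{theorem}\label{thm:general}
Let $E_1,E_2$ and $V\subset E_1\times E_2$ be definable sets, with
$\dim E_1\le 2$ and $\dim E_2\le 2$. Then $V$ has one of the two properties
below.
\begin{enumerate}[(i)]
\item For some constant $C=C(V,E_1,E_2)$, all finite sets $P\subset E_1$ and
$Q\subset E_2$ satisfy
\[
\card(V\cap(P\times Q))\le
C\cdot\bigl(\card(P)^{2/3}\card(Q)^{2/3}+\card(P)+\card(Q)\bigr).
\]
\item $V$ contains a product $\alpha\times\beta$ of definable sets
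$\alpha\subset E_1$ and $\beta\subset E_2$, both of dimension at least one.
\end{enumerate}
\end{theorem}

As in \cite{BR}, it is enough to treat the plane.

\begin{theorem}\label{thm:plane}
Theorem~\ref{thm:general} holds for $E_1=E_2=\R^2$.
\end{theorem}

\begin{remark}
Both \cite{BR} and \cite{CGS} state the result over a real closed field.
Anderson \cite[\S 4]{Anderson} observed that the planar decomposition of
\cite{CGS} uses the field only through definable choice, so that an ordered
group suffices for it. The proof below uses no operations on $\R$ at all. In
another direction, \cite{CGS} also treats parameter sets of higher dimension and
distal structures, which we do not consider.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming
Theorem~\ref{thm:plane}]
Partition $E_1$ and $E_2$ into finitely many cells. A cell of dimension $e\le2$
injects definably into $\R^2$: project it injectively to $\R^e$ (see (F1) in
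Section~\ref{sec:proof}) and append $2-e$ constant coordinates. For each pair of
cells $Z_1\subset E_1$, $Z_2\subset E_2$, apply Theorem~\ref{thm:plane} to the
image of $V\cap(Z_1\times Z_2)$ in $\R^2\times\R^2$. If one of these images has
property (ii), then pulling back the two factors gives (ii) for $V$. Otherwise,
adding the finitely many bounds gives (i).
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:plane}}
Basu and Raz follow Sz\'ekely \cite{Szekely}, who deduced Theorem~\ref{thm:ST}
from the crossing number inequality of \cite{ACNS,Leighton}. To obtain that
inequality over a real closed field, they pass from Alexander--Lefschetz duality
in o-minimal homology to Euler's formula, and then take a random subgraph.
Chernikov, Galvin and Starchenko construct a definable vertical decomposition of
quadratic size, and derive a cutting lemma from it by two rounds of random
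sampling. There are also recent proofs of Theorem~\ref{thm:ST} by Lewko
\cite{Lewko} and by Suk and Zhou \cite{SZ}. The first rests on polynomial
interpolation along lines, and the second on separators in plane graphs.

Our argument, given in Section~\ref{sec:count}, concerns $m$ points and the
graphs of $n$ functions. We join pairs of points by arcs of these graphs, so
that the number of arcs controls the number of incidences, and we fix a
parameter $s$. Only $O(n^2/s^2)$ arcs are crossed by more than $s^2$ graphs. The
\emph{level} of a point is the number of graphs below it, and along any of the
remaining arcs it stays within $s^2$ of its initial value. Such an arc therefore
lies in a box in the coordinates (abscissa, level). There are $O(sm)$ arcs whose
box holds at most $s$ of the points, because the box holds the right endpoint.
There are $O(sm)$ arcs whose box holds more, because each point lies in $O(s^2)$
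boxes. Balancing $n^2/s^2$ against $sm$ gives the bound.

The count does not require the functions to be continuous, or their graphs to
have finite intersections. This shortens the o-minimal part of the proof as
well. In Section~\ref{sec:proof} we simply apply it to the functions which list,
from bottom to top, the points of a fiber of $V$ on each vertical line.

Several of the ideas come from earlier work. Passing from incidences to arcs,
and counting crossings by pairs of curves, is due to Sz\'ekely \cite{Szekely}.
Our bound for arcs with few crossings is an analog of a theorem of Pach and
T\'oth \cite{PT}, whose proof uses the crossing number inequality. Levels were
used by Matou\v{s}ek to construct cuttings for lines; see \cite{Mat90} and
\cite[\S 4.7]{Mat02}. Lemma~\ref{lem:finite} and the exceptional sets in
Section~\ref{sec:proof} are a condensed form of the dimension argument in
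\cite[\S 3]{BR}, which in turn draws on \cite{RSZ}. What we add is the count of
points in boxes, which makes both planarity and a partition of the plane
unnecessary.

\section{Incidence bound for graphs of functions}\label{sec:count}

In this section $X$ and $Y$ are arbitrary linearly ordered sets. A subset of $X$
is \emph{convex} if it contains every element lying between two of its elements.
We write points of $X\times Y$ as $p=(x_p,y_p)$, and say that $p$ \emph{lies on}
a function $f:X\to Y$ if $f(x_p)=y_p$. Two functions $f,g$ \emph{keep their
order} on $J\subset X$ if one of the relations $f<g$, $f=g$, $f>g$ holds
throughout $J$.

\begin{lemma}\label{lem:count}
Let $\Pi\subset X\times Y$ be a set of $m$ points, let $f_1,\ldots,f_n:X\to Y$
be functions, not necessarily distinct, and let $k\ge2$ be an integer. Suppose
that:
\begin{enumerate}[(a)]
\item every $k$-element subset of $\Pi$ contains points $p\ne p'$ which both lie
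on $f_i$ for at most $k$ indices $i$;
\item for all $i,j$, there is a partition of $X$ into at most $k$ convex sets,
on each of which $f_i$ and $f_j$ keep their order.
\end{enumerate}
Then the number $I$ of pairs $(p,i)$ such that $p\in\Pi$ lies on $f_i$ satisfies
\[
I\le 7k^2\bigl(m^{2/3}n^{2/3}+m+n\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $m,n\ge1$. Put $s:=\lceil (n^2/m)^{1/3}\rceil$ and $w:=s^2$.

For each $i$, list the points of $\Pi$ on $f_i$ from left to right, and divide
the list into groups of $k$ consecutive points, leaving fewer than $k$ over. In
each group choose one pair $p,p'$ as in (a), with $x_p<x_{p'}$. Call $(i,p,p')$
an \emph{arc} with index $i$, and call the interval $[x_p,x_{p'}]$ its
\emph{base}. Distinct arcs with the same index have disjoint bases, and the
total number $M$ of arcs satisfies
\begin{equation}\label{eq:arcs}
I\le k(M+n).
\end{equation}

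An index $j$ \emph{crosses} the arc $(i,p,p')$ if $f_i$ and $f_j$ do not keep
their order on its base. An arc is \emph{long} if more than $w$ indices cross
it, and \emph{short} otherwise. Define the \emph{level} of a point $z\in\Pi$,
and the \emph{box} of a short arc $(i,p,p')$, by
\begin{align*}
h(z)&:=\card\{j\mid f_j(x_z)<y_z\},\\
B(p,p')&:=\{z\in\Pi\mid x_p<x_z\le x_{p'},\ |h(z)-h(p)|\le w\}.
\end{align*}
We count the arcs in three classes.

\smallskip
\emph{Long arcs.}
Fix $i$ and $j$. If $j$ crosses an arc with index $i$, then the base of that arc
meets two consecutive parts of the partition in (b). Two disjoint intervals
cannot both meet the same two parts, so $j$ crosses fewer than $k$ arcs with
index $i$. Summing over $i$ and $j$, we see that there are at most $kn^2/w$ long
arcs.

\smallskip
\emph{Short arcs whose box has at most $s$ points.}
An index which does not cross $(i,p,p')$ is counted in $h(p)$ if and only if it
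is counted in $h(p')$. So a short arc has $|h(p')-h(p)|\le w$, and hence
$p'\in B(p,p')$. Now consider the arcs of this class with a given left endpoint
$p$. Their boxes are nested, so their right endpoints all belong to the largest
of these boxes. This leaves at most $s$ choices for $p'$, and then at most $k$
choices for $i$, since the pair $p,p'$ was chosen as in (a). The class therefore
has at most $ksm$ arcs.

\smallskip
\emph{Short arcs whose box has more than $s$ points.}
Fix $z\in\Pi$. We claim that at most $4w+k$ short arcs have $z$ in their box.
Sort the indices $j=1,\ldots,n$ by increasing value of $f_j(x_z)$, breaking ties
arbitrarily, and let $r(j)\in\{1,\ldots,n\}$ be the position of $j$ in the
sorted list.

Let $(i,p,p')$ be a short arc with $z\in B(p,p')$, so that $x_z$ belongs to its
base. If $j$ does not cross this arc, then $f_j$ compares with $f_i$ in the same
way at $x_z$ as at $x_p$. If moreover the comparison is an equality, then both
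$p$ and $p'$ lie on $f_j$, and this happens for at most $k$ indices $j$. As at
most $w$ indices cross the arc, we get
\begin{align*}
r(i)&>\card\{j\mid f_j(x_z)<f_i(x_z)\}\ge h(p)-w,\\
r(i)&\le\card\{j\mid f_j(x_z)\le f_i(x_z)\}\le h(p)+k+w.
\end{align*}
Since $|h(z)-h(p)|\le w$, it follows that
\[
h(z)-2w<r(i)\le h(z)+2w+k.
\]
This leaves at most $4w+k$ choices for $i$. At most one arc with index $i$ has
$x_z$ in its base, so the claim follows. Summing over $z$, we see that the class
has at most $(4w+k)m/s$ arcs.

\smallskip
Adding the three bounds, and using $w=s^2$ and
$(n^2/m)^{1/3}\le s\le (n^2/m)^{1/3}+1$, we obtain
\[
M\le \frac{kn^2}{s^2}+ksm+\frac{(4s^2+k)m}{s}
\le k\Bigl(\frac{n^2}{s^2}+6sm\Bigr)
\le k\bigl(7m^{2/3}n^{2/3}+6m\bigr).
\]
Together with \eqref{eq:arcs}, this proves the lemma.
\end{proof}

\begin{remark}
Distinct non-vertical lines in $\mathbb{R}^2$ satisfy (a) and (b) with $k=3$,
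and vertical lines contribute at most $m$ incidences. Thus the argument above is
also a complete proof of Theorem~\ref{thm:ST}.
\end{remark}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:proof}

From o-minimality we use only the following standard facts, which hold in every
o-minimal structure \cite[Chapter 3, \S\S 2--3, and Chapter 4, \S 1]{Dries}. For
a definable set $S\subset\R^a\times\R^b$ and $t\in\R^a$, write
$S_t:=\{u\mid(t,u)\in S\}$. The sets $S_t$ are said to form a \emph{definable
family}.

\begin{enumerate}
\item[(F1)] Every definable set has a finite partition into cells. A cell of
dimension $e$ is mapped bijectively onto an open subset of $\R^e$ by some
coordinate projection. A definable subset of $\R^e$ of dimension $e$ contains a
product of $e$ nonempty open intervals.
\item[(F2)] Dimension is preserved by definable bijections, and the dimension of
a finite union is the maximum of the dimensions. A definable set is infinite if
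and only if its dimension is positive. For $S$ as above and $e\ge0$, the set
$T=\{t\mid\dim S_t=e\}$ is definable, and
$\dim(S\cap(T\times\R^b))=\dim T+e$. In particular, dimension is additive on
products.
\item[(F3)] For every definable family there is an integer $N$ such that each
member has a partition into at most $N$ cells. In particular, the finite members
have at most $N$ elements. The cells in $\R$ are the points and the open
intervals.
\end{enumerate}

Let $V\subset\R^2\times\R^2$ be definable. For $p,q\in\R^2$ and $x\in\R$, put
\begin{gather*}
\gamma_q:=\{p\mid(p,q)\in V\},\qquad
\gamma^*_p:=\{q\mid(p,q)\in V\},\\
\gamma_q(x):=\{y\in\R\mid(x,y)\in\gamma_q\}.
\end{gather*}

\begin{lemma}\label{lem:finite}
Suppose that $V$ does not have property \textup{(ii)}, and let $A\subset\R^2$ be
a definable set of dimension $e\ge1$. Then the sets
\[
\{q\mid\dim(A\cap\gamma_q)=e\}
\quad\text{and}\quad
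\{p\mid\dim(A\cap\gamma^*_p)=e\}
\]
are finite.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the first set, which we call $T$. It is
definable by (F2). Suppose that $d:=\dim T\ge1$. Then $V\cap(A\times T)$ has
dimension $e+d$, again by (F2). Partition $A$ and $T$ into cells. For some pair
of cells $A'\subset A$ and $T'\subset T$, the set $W:=V\cap(A'\times T')$ still
has dimension $e+d$, which forces $\dim A'=e$ and $\dim T'=d$. Using (F1),
identify $A'$ and $T'$ with open subsets of $\R^e$ and $\R^d$. Then $W$ has full
dimension in $\R^e\times\R^d$, so it contains a product of $e+d$ nonempty open
intervals. Grouping the first $e$ and the last $d$ of them gives property (ii),
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We assume that (ii) fails and prove (i). Consider the sets
\begin{align*}
T_x&:=\{q\mid\gamma_q(x)\text{ is infinite}\}&&(x\in\R),\\
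D&:=\{p\mid\dim\gamma^*_p=2\},\\
U_p&:=\{p'\mid\gamma^*_p\cap\gamma^*_{p'}\text{ is infinite}\}
&&(p\in\R^2\setminus D).
\end{align*}
They are finite by Lemma~\ref{lem:finite}, applied with $A=\{x\}\times\R$, with
$A=\R^2$, and with $A=\gamma^*_p$, respectively. (If $p\notin D$, then either
$\dim\gamma^*_p=1$, or $\gamma^*_p$ is finite and $U_p$ is empty.) By (F3) there
is an integer $N\ge1$, depending only on $V$, which bounds the cardinalities of
all these sets, and also of every finite set of the form $\gamma_q(x)$ or
$\gamma^*_p\cap\gamma^*_{p'}$.

For $q\in\R^2$ and $1\le a\le N$, define $f_{q,a}:\R\to\R\cup\{+\infty\}$ as
follows. If $\gamma_q(x)$ is finite and has at least $a$ elements, then
$f_{q,a}(x)$ is its $a$-th smallest element. Otherwise $f_{q,a}(x):=+\infty$.

Let $P,Q\subset\R^2$ be finite. We check the hypotheses of Lemma~\ref{lem:count}
for $\Pi=P$ and the $n=N\cdot\card(Q)$ functions $f_{q,a}$ with $q\in Q$.

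For (a), take any $N+2$ points of $P$. One of them, $p$, lies outside $D$, and
one of the other $N+1$, say $p'$, lies outside $U_p$. Hence
$\card(\gamma^*_p\cap\gamma^*_{p'})\le N$. If $p$ and $p'$ both lie on
$f_{q,a}$, then $q\in\gamma^*_p\cap\gamma^*_{p'}$, and $a$ is determined by $p$
and $q$. So there are at most $N$ such indices $(q,a)$, and (a) holds for every
$k\ge N+2$.

For (b), fix $a,a'\le N$. The three sets on which $f_{q,a}$ is less than, equal
to, or greater than $f_{q',a'}$ partition $\R$, and each ranges over a definable
family as $(q,q')$ ranges over $\R^2\times\R^2$. By (F3) they split into a
number of points and intervals which is bounded independently of $q$ and $q'$.
As there are only $N^2$ pairs $(a,a')$, both (a) and (b) hold for some $k$
depending only on $V$.

Finally, if $(p,q)\in V$, then either $q\in T_{x_p}$, or $p$ lies on $f_{q,a}$
for some $a\le N$. At most $N\cdot\card(P)$ pairs in $P\times Q$ are of the
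first kind, and Lemma~\ref{lem:count} bounds the number of pairs of the second
kind. With $m=\card(P)$ we get
\[
\card(V\cap(P\times Q))\le Nm+7k^2\bigl(m^{2/3}n^{2/3}+m+n\bigr).
\]
Since $n=N\cdot\card(Q)$, property (i) holds with $C=8k^2N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACNS}
M.~Ajtai, V.~Chv\'atal, M.~M. Newborn, and E.~Szemer\'edi,
\emph{Crossing-free subgraphs}, Ann. Discrete Math. \textbf{12} (1982), 9--12.

\bibitem{Anderson}
A.~Anderson, \emph{Combinatorial bounds in distal structures},
arXiv:2104.07769.

\bibitem{Basu}
S.~Basu, \emph{Combinatorial complexity in o-minimal geometry},
Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 405--428.

\bibitem{BR}
S.~Basu and O.~E. Raz, \emph{An o-minimal Szemer\'edi--Trotter theorem},
Q. J. Math. \textbf{69} (2018), 223--239; arXiv:1611.07362.

\bibitem{CGS}
A.~Chernikov, D.~Galvin, and S.~Starchenko,
\emph{Cutting lemma and Zarankiewicz's problem in distal structures},
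Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~25.

\bibitem{Dries}
L.~van den Dries, \emph{Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Ser., vol.~248, Cambridge University Press, 1998.

\bibitem{FPSSZ}
J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl,
\emph{A semi-algebraic version of Zarankiewicz's problem},
J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{Leighton}
F.~T. Leighton, \emph{Complexity issues in VLSI}, MIT Press, 1983.

\bibitem{Lewko}
M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023.

\bibitem{Mat90}
J.~Matou\v{s}ek, \emph{Construction of $\varepsilon$-nets},
Discrete Comput. Geom. \textbf{5} (1990), 427--448.

\bibitem{Mat02}
J.~Matou\v{s}ek, \emph{Lectures on discrete geometry},
Grad. Texts in Math., vol.~212, Springer, 2002.

\bibitem{PS}
J.~Pach and M.~Sharir,
\emph{On the number of incidences between points and curves},
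Combin. Probab. Comput. \textbf{7} (1998), 121--127.

\bibitem{PT}
J.~Pach and G.~T\'oth, \emph{Graphs drawn with few crossings per edge},
Combinatorica \textbf{17} (1997), 427--439.

\bibitem{RSZ}
O.~E. Raz, M.~Sharir, and F.~de Zeeuw,
\emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem
revisited}, Duke Math. J. \textbf{165} (2016), 3517--3566.

\bibitem{SZ}
A.~Suk and S.~Zhou,
\emph{Planar $r$-divisions with boundary control and applications},
arXiv:2612.07619.

\bibitem{Szekely}
L.~A. Sz\'ekely,
\emph{Crossing numbers and hard Erd\H{o}s problems in discrete geometry},
Combin. Probab. Comput. \textbf{6} (1997), 353--358.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter, Jr.,
\emph{Extremal problems in discrete geometry},
Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}

\end{document}
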